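\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Wq}{W^{(q)}}
\newcommand{\Wp}{W^{(q)\prime}}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium dividend barriers under decreasing impatience]{Equilibrium barrier strategies in de Finetti's dividends problem for spectrally negative L\'evy processes under decreasing impatience}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dividend payments, time inconsistency, hyperbolic discounting, spectrally negative L\'evy process, barrier strategies}

\begin{abstract}
We study de Finetti's problem for a spectrally negative L\'evy process when dividends are discounted by a general function $D$, which makes the problem time-inconsistent. If the tail of the L\'evy measure is log-convex and $D(s+t)\ge D(s)D(t)$, we prove that a barrier strategy is an equilibrium, and we identify the equilibrium barrier with the highest value. When $D$ is a mixture of exponentials, as in hyperbolic discounting, the equilibrium barrier is unique and minimizes an explicit convex function. Without the condition on $D$, there may be no equilibrium barrier, even for exponential claims.
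\end{abstract}

\maketitle

\section{Introduction}

In 1955, Strotz \cite{St} observed that a planner who does not discount at a constant rate will later want to abandon the plan that is optimal today. He proposed to look instead for an equilibrium, that is, a plan which none of the planner's future selves wants to change. Two years later, de Finetti \cite{dF} asked how an insurer should pay dividends up to ruin. For a constant discount rate and a spectrally negative L\'evy process (SNLP), his problem is now well understood. Avram, Palmowski \& Pistorius \cite{APP} analyzed barrier strategies by means of scale functions. Loeffen \cite{L} proved that one of them is optimal if the L\'evy density is completely monotone, and Loeffen \& Renaud \cite{LR} showed that a log-convex tail is enough. Some condition is needed, as an example of Azcue \& Muler \cite{AM} shows.

A constant rate is hard to justify when a firm has several shareholders, because an average of different exponential discount functions is not exponential; see \cite{EWZ}. Zhao, Wei \& Wang \cite{ZWW} formulated the dividends problem for a general discount function in a Brownian model with bounded dividend rates. They solved it for finite mixtures of exponentials and for functions $(1+\lambda t)e^{-\delta t}$. Diffusion models have since been studied with quasi-hyperbolic preferences \cite{CLZ,ZSY} and with capital injections \cite{HZ}. A theory of time-inconsistent singular control was developed in \cite{LLY}. Its recent applications to dividends treat the aggregation of heterogeneous discount rates \cite{CGLL}, which includes mixtures of exponentials, and regime switching \cite{CGLL2}.

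Much less is known when the surplus jumps. Spectrally positive models, in which ruin cannot be caused by a jump, are treated in \cite{YWZ,ZZC}. The Cram\'er--Lundberg model is treated in \cite{CZH}, for quasi-hyperbolic preferences and with transaction costs. To our knowledge, the basic question has remained open: does the theorem of Loeffen \& Renaud have an equilibrium counterpart for general discounting? We know of no answer even for the hyperbolic function $1/(1+t)$ and exponential claims. The usual reduction to a finite system of equations is not available for such a function. Moreover, the inequality to be checked above the barrier is nonlocal, and its classical proof uses the optimality of the barrier for one fixed discount rate.

In this paper, we answer the question positively for every smooth discount function with decreasing impatience, under the same condition on the jumps as in \cite{LR}.

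\subsection{Model, control problem and main result}

The uncontrolled surplus $X$ is an SNLP with non-monotone paths, defined on a filtered space satisfying the usual conditions. We write $\overline X_t=\sup_{s\le t}X_s$, and $\E_x$ for the expectation when $X_0=x$. Jump sizes are counted positively, so the L\'evy measure $\nu$ lives on $(0,\infty)$. Throughout the paper, we assume that
\[
\text{either $\nu=0$, or the tail $\bar\nu(y)=\nu(y,\infty)$ is log-convex on $(0,\infty)$.}
\]
This covers all completely monotone L\'evy densities.

A strategy $\pi$ is an adapted, right-continuous and nondecreasing process $L$ with $L_{0-}=0$. The controlled surplus is $U=X-L$ and the ruin time is $T=\inf\{t\ge0:U_t<0\}$. The strategy is admissible if $L$ is constant after $T$ and $\Delta L_t\le(X_t-L_{t-})^+$ for all $t$. The barrier strategy $\pi_b$ at level $b\ge0$ pays $L^b_t=(\overline X_t-b)^+$ up to its ruin time $T^b$.

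A \emph{discount function} is a nonincreasing $C^1$ function $D$ on $[0,\infty)$ such that $D(0)=1$ and both $D$ and $D'$ vanish at infinity. It need not be integrable. We set $\rho=-D'(0)$. We say that $D$ has \emph{decreasing impatience} if
\begin{equation}\label{DI}
D(s+t)\ge D(s)D(t),\qquad s,t\ge0 .
\end{equation}
This is the usual condition in time-inconsistent stopping; see \cite{HN,HZh}. It holds for every log-convex $D$, and in particular for $D(t)=(1+\alpha t)^{-k}$ with $\alpha,k>0$.

For a continuous function $f$ on $[0,\infty)$ vanishing at infinity, write $f_t=f(t+\cdot)$ and
\[
V_b(x;f)=\E_x\Big[\int_{[0,T^b]}f(t)\,\dd L^b_t\Big],\qquad x\ge0,
\]
with $V_b(x;f)=0$ for $x<0$. The performance function of $\pi_b$ is $V_b(\cdot;D)$. A manager who uses an admissible strategy $\pi$ up to time $\varepsilon$, and whose successors then use $\pi_b$, obtains
\[
J_b^\varepsilon(x;\pi)=\E_x\Big[\int_{[0,\varepsilon\wedge T]}D(t)\,\dd L_t+V_b(U_\varepsilon;D_\varepsilon)\I{T>\varepsilon}\Big].
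\]

\begin{dfn}
The strategy $\pi_b$ is an equilibrium if, for every $x\ge0$,
\[
\limsup_{\varepsilon\downarrow0}\frac1\varepsilon\Big(\sup_\pi J_b^\varepsilon(x;\pi)-V_b(x;D)\Big)\le0,
\]
where the supremum is taken over all admissible strategies.
\end{dfn}

This is the first-order criterion of \cite{EL,BKM}; see \cite{LLY} for singular controls. Our version is demanding in that the supremum is taken before the limit.

\begin{thm}\label{main}
If $D$ has decreasing impatience, then there is a level $b^*\ge0$ such that $\pi_{b^*}$ is an equilibrium.
\end{thm}

Theorem~\ref{main2} describes $b^*$ and shows that it is the best equilibrium barrier. Theorem~\ref{weighted} gives a formula and uniqueness for mixtures of exponentials.

\subsection{Contributions and outline of the paper}

Call a barrier self-enforcing if nobody gains from an extra lump-sum payment below it. We take for $b^*$ the largest such level and show that nobody gains from waiting above it either. The proof has three ingredients.
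\begin{itemize}
\item The ratio $\Wp(x)/\Wp(b)$ of derivatives of scale functions is the Laplace transform in $q$ of a positive measure (Proposition~\ref{measures}). This makes fluctuation identities usable for a general $D$.
\item Above a self-enforcing barrier, the derivative of the gain from waiting changes sign at most once (Lemma~\ref{sign}).
\item If waiting is profitable somewhere above a self-enforcing barrier, then a higher barrier is self-enforcing too (Proposition~\ref{key}).
\end{itemize}
Selecting an extreme element by means of \eqref{DI} is an idea of Huang \& Zhou \cite{HZh} for stopping problems. Using a single change of sign to reduce an inequality on a half-line to its endpoint follows Kyprianou, Loeffen \& P\'erez \cite{KLP} and Locas \& Renaud \cite{LoR}. They read the sign change off a Bernstein representation, whereas here it comes from the monotone hazard rate of $\nu$.

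Section~\ref{sec:prelim} collects known results. Section~\ref{sec:barrier} studies barrier strategies and defines $b^*$, and Section~\ref{sec:verif} verifies the equilibrium property. Section~\ref{sec:sens} describes how $b^*$ depends on $D$ and shows that \eqref{DI} cannot be dropped. Three longer proofs are given in the appendices. Our comparison and uniqueness statements concern barrier strategies only. We do not know whether the equilibrium barrier is unique for every $D$ satisfying \eqref{DI}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Spectrally negative L\'evy processes}

Let $(\gamma,\sigma,\nu)$ be the triplet of $X$. Its generator is
\begin{equation}\label{gen}
\Gamma g(x)=\gamma g'(x)+\frac{\sigma^2}2g''(x)+\int_{(0,\infty)}\big(g(x-z)-g(x)+zg'(x)\I{z\le1}\big)\nu(\dd z),
\end{equation}
and its Laplace exponent $\psi$ is given by $\Gamma e^{\lambda\cdot}=\psi(\lambda)e^{\lambda\cdot}$. Let $\Phi$ be the right inverse of $\psi$, and put $c=\gamma+\int_{(0,1]}z\nu(\dd z)\in(-\infty,\infty]$. The paths have bounded variation (BV) if and only if $\sigma=0$ and $c<\infty$, in which case $c>0$. The variable $\overline X_t$ is integrable.

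We say that $X$ is compound Poisson if $\sigma=0$ and $\nu$ is finite. We call the level $b$ \emph{degenerate} if $b=0$ and $X$ is not compound Poisson. In that case, $\pi_b$ pays out the initial surplus and ruin is immediate, so $V_0(x;f)=f(0)x$ for $x\ge0$.

The operator $\Gamma$ is a convolution operator. It therefore acts on distributions supported in $[0,\infty)$, commutes with derivatives and convolutions, and multiplies Laplace transforms by $\psi$. On an open set where $g$ has a locally Lipschitz derivative, $\Gamma g$ is given almost everywhere by \eqref{gen}. A continuous derivative suffices in the compound Poisson case.

\subsection{Scale functions and fluctuation identities}

For $q\ge0$, the scale function $\Wq$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$. Equivalently, $(\Gamma-q)\Wq=\delta_0$. The following facts can be found in \cite[Chapter 8]{K} and \cite{CKS}.

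Since $\nu$ has no atoms, $\Wq$ is $C^1$ on $(0,\infty)$. It is $C^2$ there if $\sigma>0$. Both $\Wq(x)$ and $\Wp(x)$ are continuous in $q\ge0$. We have $\Wq(0)=1/c$ in the BV case and $\Wq(0)=0$ otherwise. The limit $\Wp(0):=\Wp(0+)$ equals $2/\sigma^2$ if $\sigma>0$, equals $(q+\bar\nu(0))/c^2$ in the compound Poisson case, and is infinite otherwise. For $q>0$, the function $e^{-\Phi(q)x}\Wq(x)$ has a finite positive limit at infinity.

Let $\tau$ and $\tau_a^+$ be the first passage times of $X$ below $0$ and above $a$. For $q>0$, $0\le x\le a$ and bounded $g$,
\begin{align}
\E_x\big[e^{-q\tau_a^+}\I{\tau_a^+<\tau}\big]&=\frac{\Wq(x)}{\Wq(a)},\label{exit}\\
\E_x\Big[\int_0^{\tau\wedge\tau_a^+}e^{-qt}g(X_t)\dd t\Big]&=\int_0^ag(y)\Big(\frac{\Wq(x)\Wq(a-y)}{\Wq(a)}-\Wq(x-y)\Big)\dd y.\label{res}
\end{align}
Write $e_q(t)=e^{-qt}$. By \cite{APP},
\begin{equation}\label{vq}
V_b(x;e_q)=\frac{\Wq(x\wedge b)}{\Wp(b)}+(x-b)^+,\qquad x,b\ge0 .
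\end{equation}
Finally, let $U^a=X-L^a$. The resolvent of the reflected process (\cite{P}, see also \cite[Theorem 8.11]{K}) gives, for $0\le x\le a$ and $0<y<a$,
\begin{equation}\label{refl}
\E_x\Big[\int_0^{T^a}e^{-qt}\I{U^a_t>y}\dd t\Big]=\frac{\Wq(x)\Wq(a-y)}{\Wp(a)}-\int_0^{(x-y)^+}\Wq(z)\dd z .
\end{equation}

\subsection{Consequences of log-convexity}

\begin{lem}[{\cite[Theorems 1.1 and 1.2]{LR}}]\label{LRlem}
For every $q\ge0$, the function $\Wp$ is log-convex on $(0,\infty)$. For $q>0$, let $a_q$ be its largest minimizer on $[0,\infty)$. Then $\pi_{a_q}$ is optimal among all admissible strategies for the discount function $e_q$.
\end{lem}

In particular, $\Wp$ is positive and locally Lipschitz on $(0,\infty)$. Since $\bar\nu$ is convex, $\nu$ has a right-continuous and nonincreasing density $n$. If $\nu\neq0$, then $n>0$ and, for each $u\ge0$,
\begin{equation}\label{ratio}
y\longmapsto\frac{n(y-u)}{\bar\nu(y)}=\frac{n(y-u)}{\bar\nu(y-u)}\cdot\frac{\bar\nu(y-u)}{\bar\nu(y)}\quad\text{is nonincreasing on $(u,\infty)$},
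\end{equation}
because both factors are.

\subsection{Discount functions}

Let $C_0$ be the space of continuous functions on $[0,\infty)$ vanishing at infinity. Let $\cD=\{f\in C^1:f,f'\in C_0\}$, with norm $\|f\|=\|f\|_\infty+\|f'\|_\infty$. For $f\in\cD$, the map $t\mapsto f_t$ is continuous and $\|f_t\|\le\|f\|$.

\begin{lem}\label{dense}
The functions $e_q$, $q>0$, span a dense subspace of $C_0$ and of $\cD$.
\end{lem}

\begin{proof}
For $C_0$, this is the Stone--Weierstrass theorem. The map $f\mapsto f-f'$ is an isomorphism from $\cD$ onto $C_0$, with inverse $g\mapsto\int_0^\infty e^{-s}g_s\,\dd s$, and it sends $e_q$ to $(1+q)e_q$.
\end{proof}

We will also use the continuity theorem \cite[XIII.1]{F}. If the Laplace transforms of measures on $[0,\infty)$ have a finite limit on $(0,\infty)$, then the measures converge vaguely and the limit is the transform of the limiting measure. If the total masses are bounded, then the integrals of functions in $C_0$ converge.

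Differentiating \eqref{DI} at $s=0$ gives
\begin{equation}\label{DI2}
D'(t)\ge-\rho D(t),\qquad\text{and hence}\qquad D(t)\ge e^{-\rho t}.
\end{equation}
As $D$ vanishes at infinity, \eqref{DI} also forces $\rho>0$ and $D(t)<1$ for $t>0$.

\section{Barrier strategies}\label{sec:barrier}

By \eqref{vq}, the measure $m_{x,b}(\dd t)=\E_x[\dd L^b_t]$ has Laplace transform $V_b(x;e_q)$. Letting $q\downarrow0$ shows that its mass is at most $C_b(1+x)$. We begin with its derivative in $x$.

\begin{prop}\label{measures}
For $0<x\le b$, there is a finite measure $\kappa_{x,b}$ on $[0,\infty)$ such that
\[
\int e^{-qt}\kappa_{x,b}(\dd t)=\frac{\Wp(x)}{\Wp(b)},\qquad q\ge0 .
\]
For distinct $x,y\in(0,a)$, there is a finite measure $r_{x,y,a}$ on $[0,\infty)$ such that
\[
\int e^{-qt}r_{x,y,a}(\dd t)=r^{(q)}_a(x,y):=\frac{\Wp(x)\Wq(a-y)}{\Wp(a)}-\Wq(x-y),\qquad q\ge0 .
\]
\end{prop}

\begin{proof}
Let $0\le x'<x\le b$. Apply $\pi_b$ to $x'+X$ and to $x+X$, where $X_0=0$. Before ruin, the second surplus is $X_t+\min(x,b-\overline X_t)$, which dominates the first. So the second ruin time is not smaller than the first. Moreover,
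\[
(x+\overline X_t-b)^+-(x'+\overline X_t-b)^+
\]
is nondecreasing in $t$. Hence $m_{x,b}-m_{x',b}$ is a positive measure. Divide it by $x-x'$ and let $x'\uparrow x$. By \eqref{vq} and the continuity theorem, the limit $\kappa_{x,b}$ has the stated transform for $q>0$, and therefore also for $q=0$.

The same coupling shows that the measure $\mathbf P_x(U^a_t>y,\,t<T^a)\,\dd t$ increases with $x$. We obtain $r_{x,y,a}$ in the same way from \eqref{refl}.
\end{proof}

For $f\in C_0$, define
\[
w_b(x;f)=\int f\,\dd\kappa_{x,b}\quad(0<x\le b),\qquad w_b(x;f)=f(0)\quad(x>b).
\]
Note that $\kappa_{b,b}=\delta_0$. By the continuity theorem, $w_b(x;f)$ is continuous in $(x,b)\in(0,\infty)^2$. Comparing Laplace transforms gives
\begin{equation}\label{Vw}
V_b(x;f)=V_b(0;f)+\int_0^xw_b(u;f)\dd u,\qquad x\ge0,
\end{equation}
so $w_b$ is the marginal value of surplus. It also gives, for $0<x\le b\le a$,
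\[
\kappa_{x,a}=\kappa_{x,b}*\kappa_{b,a},\qquad m_{x,a}=m_{x,b}*\kappa_{b,a}.
\]
Consequently, under \eqref{DI} and for $0<x\le b\le a$ and $t\ge0$,
\begin{gather}
w_a(x;D)\ge w_b(x;D)\,w_a(b;D),\qquad V_a(x;D)\ge V_b(x;D)\,w_a(b;D),\label{super}\\
w_b(x;D_t)\ge D(t)\,w_b(x;D),\qquad V_b(0;D_t)\ge D(t)\,V_b(0;D).\label{shift}
\end{gather}

\subsection{The gain from waiting}

For $f\in\cD$ and $x>b$, set
\[
H_b(x;f)=\gamma f(0)+\int_{(0,\infty)}\big(V_b(x-z;f)-V_b(x;f)+zf(0)\I{z\le1}\big)\nu(\dd z)+V_b(x;f'),
\]
and set $H_b(x;f)=0$ for $x\le b$. For $x>b$, this is $(\partial_t+\Gamma)V_b(x;f_t)$ at $t=0$. Thus $H_b(x;D)$ is the rate of gain from postponing the payment of the excess $x-b$. For $y>b$, define also
\begin{equation}\label{h}
h_b(y;f)=V_b(0;f)n(y)+\int_0^b\big(w_b(u;f)-f(0)\big)n(y-u)\dd u-f(0)\bar\nu(y)+f'(0).
\end{equation}

\begin{lem}\label{Hlem}
Let $b$ be nondegenerate. There are a constant $C_b$ and a function $k_b$, integrable on $(b,b+1)$ and bounded on $[b+1,\infty)$, such that the following hold for all $f\in\cD$.
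\begin{enumerate}
\item For $x,y>b$, we have $|H_b(x;f)|\le C_b\|f\|(1+x)$, $|h_b(y;f)|\le\|f\|k_b(y)$ and
\[
H_b(x;f)=H_b(b+;f)+\int_b^xh_b(y;f)\dd y .
\]
\item If $\sigma=0$, then $H_b(b+;f)=0$. If $\sigma>0$, then
\[
H_b(b+;f)=\frac{\sigma^2}2\lim_{y\downarrow0}\frac{w_b(b-y;f)-f(0)}y .
\]
\item For $q>0$ and $x>b$,
\[
1-\frac{\Wp(x)}{\Wp(b)}=H_b(b+;e_q)\Wq(x-b)+\int_b^x\Wq(x-y)h_b(y;e_q)\dd y .
\]
\item For every initial value $x\ge0$, the following process is a right-continuous martingale:
\[
M^f_t=V_b(X_{t\wedge\tau};f_{t\wedge\tau})-\int_0^{t\wedge\tau}H_b(X_s;f_s)\dd s .
\]
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{appA}.

\subsection{The candidate barrier}

The set of \emph{self-enforcing} levels is
\[
\cB=\{b\ge0: w_b(x;D)\ge1\text{ for all }x>0\}.
\]
It always contains $0$.

\begin{prop}\label{cand}
Assume \eqref{DI}. Then $\cB$ has a largest element $b^*$, and $b^*\ge a_\rho$. Moreover, $V_b(\cdot;D)\le V_{b^*}(\cdot;D)$ for all $b\in[0,b^*]$.
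\end{prop}

\begin{proof}
The set $\cB$ is closed by the continuity of $w$. We show that it is bounded. By Lemma~\ref{LRlem}, the ratio $\Wp(b-1)/\Wp(b)$ is nonincreasing in $b>1$. Taking $q=0$, the masses of $\kappa_{b-1,b}$ are bounded for $b\ge2$. For $q>0$, l'H\^opital's rule identifies the limit of the ratio with that of $\Wq(b-1)/\Wq(b)$, namely $e^{-\Phi(q)}$. This is the Laplace transform of $\tau_1^+$ under $\mathbf P_0$. Hence
\[
\lim_{b\to\infty}w_b(b-1;D)=\E_0\big[D(\tau_1^+)\I{\tau_1^+<\infty}\big]<1,
\]
and large levels are not in $\cB$.

The convex function $W^{(\rho)\prime}$ is nonincreasing on $(0,a_\rho]$. So \eqref{DI2} gives $w_{a_\rho}(x;D)\ge w_{a_\rho}(x;e_\rho)\ge1$, that is, $a_\rho\in\cB$.

Finally, let $0<b\le b^*$. For $0<x\le b$, the inequality $V_b(x;D)\le V_{b^*}(x;D)$ follows from \eqref{super}, and it extends to $x=0$ by continuity. It extends to $x>b$ by \eqref{Vw}, since $w_{b^*}\ge1=w_b$ there. The case $b=0$ follows by letting $b\downarrow0$ in \eqref{vq} and using the continuity theorem.
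\end{proof}

\section{Verification of the equilibrium property}\label{sec:verif}

We first give two necessary conditions, which do not require \eqref{DI}.

\begin{lem}\label{nec}
Let $D$ be any discount function and $b\ge0$. If $\pi_b$ is an equilibrium, then $b\in\cB$ and $H_b(\cdot;D)\le0$.
\end{lem}

\begin{proof}
Consider paying $y\in(0,x]$ at time $0$ and then using $\pi_b$. By the Markov property, this yields $J_b^\varepsilon=y+V_b(x-y;D)$ for every $\varepsilon$. Hence $V_b(x;D)-V_b(x-y;D)\ge y$, and $b\in\cB$ by \eqref{Vw}.

Next, let $x>b$, and let $I\subset(b,\infty)$ be a compact interval with $x$ in its interior. Let $S$ be the minimum of $\varepsilon$ and the exit time of $X$ from $I$. Paying nothing before $S$ and using $\pi_b$ from $S$ on yields $J_b^\varepsilon=\E_x[V_b(X_S;D_S)]$. The function $V_b(y;D_t)$ is affine in $y>b$ and $C^1$ in $t$. So It\^o's formula, with the compensation formula for the jump out of $I$, gives
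\[
J^\varepsilon_b=V_b(x;D)+\E_x\Big[\int_0^SH_b(X_s;D_s)\dd s\Big].
\]
The function $H_b(y;D_s)$ is bounded and continuous on $I\times[0,1]$. Therefore $(J_b^\varepsilon-V_b(x;D))/\varepsilon\to H_b(x;D)$, and this limit must be nonpositive.
\end{proof}

Under decreasing impatience, these conditions are also sufficient. Put $\omega(\varepsilon)=\sup_{t\le\varepsilon}\|D_t-D\|$, which tends to $0$ with $\varepsilon$.

\begin{lem}\label{verif}
Assume \eqref{DI}. Let $b\in\cB$ be nondegenerate and such that $H_b(\cdot;D)\le0$. Then there is a constant $C$ such that
\[
\sup_\pi J_b^\varepsilon(x;\pi)\le V_b(x;D)+C(1+x)\,\varepsilon\,\omega(\varepsilon),\qquad x\ge0,\quad0<\varepsilon\le1 .
\]
In particular, $\pi_b$ is an equilibrium.
\end{lem}

\begin{proof}
Fix an admissible $\pi$ and $\delta>0$. Admissibility implies $L_t\le\overline X_t$. We replace $L$ by payments of size $\delta$. Let $S_j=\inf\{t\ge0:L_t\ge j\delta\}$ and
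\[
\tilde L_t=\delta\cdot\#\{j\ge1:S_j\le t,\ U_{S_j}\ge0\},\qquad Y=X-\tilde L .
\]
If $U_{S_j}<0$, then $S_j=T$, and admissibility gives $\Delta L_T=0$, so that $L_T=j\delta$. Hence $0\le L-\tilde L\le\delta$ and $U\le Y\le\overline X$. Also, $Y\ge0$ at each payment time of $\tilde L$.

Let $S=\varepsilon\wedge T$. As $D$ is nonincreasing with $D(0)=1$, integration by parts gives $\int_{[0,S]}D\,\dd(L-\tilde L)\le\delta$. Since $V_b(\cdot;D_t)$ is nonnegative and nondecreasing, we get
\begin{equation}\label{Jbound}
J_b^\varepsilon(x;\pi)\le\delta+\E_x[Z_S]+\E_x\Big[\int_0^SH_b(Y_s;D_s)\dd s\Big],
\end{equation}
where
\[
Z_t=\int_{[0,t]}D\,\dd\tilde L+V_b(Y_t;D_t)-\int_0^tH_b(Y_s;D_s)\dd s .
\]

Between two payments, $Y$ has the increments of $X$, and it is nonnegative before $T$. By Lemma~\ref{Hlem}(4), the strong Markov property and optional stopping, the increments of $Z_{\cdot\wedge S}$ between payments have mean zero. A payment at time $s$ which takes the surplus from $y+\delta$ to $y\ge0$ changes $Z$ by
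\[
\int_y^{y+\delta}\big(D(s)-w_b(u;D_s)\big)\dd u .
\]
This is nonpositive by \eqref{shift}, because $b\in\cB$. There are finitely many payments, and $|Z|$ is bounded on $[0,S]$ by a constant times $1+\overline X_1$. Dominated convergence then gives $\E_x[Z_S]\le V_b(x;D)$.

Finally, by linearity and Lemma~\ref{Hlem}(1),
\[
H_b(Y_s;D_s)\le H_b(Y_s;D_s-D)\le C_b\,\omega(\varepsilon)(1+\overline X_1),\qquad s\le S .
\]
Insert these two bounds in \eqref{Jbound} and let $\delta\downarrow0$.
\end{proof}

It remains to check that $H_{b^*}(\cdot;D)\le0$. The next lemma shows that only the behaviour near the barrier matters.

\begin{lem}\label{sign}
Let $b\in\cB$ be nondegenerate. If $h_b(y_0;D)>0$ for some $y_0>b$, then $h_b(y;D)>0$ for all $y\in(b,y_0]$.
\end{lem}

\begin{proof}
If $\nu=0$, then $h_b(\cdot;D)=-\rho\le0$ and there is nothing to prove. Otherwise, \eqref{h} reads $h_b(y;D)=\bar\nu(y)B(y)-\rho$, where
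\[
B(y)=V_b(0;D)\frac{n(y)}{\bar\nu(y)}+\int_0^b\big(w_b(u;D)-1\big)\frac{n(y-u)}{\bar\nu(y)}\dd u-1 .
\]
The coefficients $V_b(0;D)$ and $w_b(u;D)-1$ are nonnegative, so $B$ is nonincreasing by \eqref{ratio}. If $h_b(y_0;D)>0$, then $B(y_0)>0$. Hence $\bar\nu(y)B(y)\ge\bar\nu(y_0)B(y_0)>\rho$ for $b<y\le y_0$.
\end{proof}

\begin{prop}\label{key}
Assume \eqref{DI}, and let $b\in\cB$ be nondegenerate. If $H_b(x;D)>0$ for some $x>b$, then $\cB$ contains a level $a>b$.
\end{prop}

The proof is in Appendix~\ref{appB}. We can now state the full version of Theorem~\ref{main}.

\begin{thm}\label{main2}
Assume that $D$ has decreasing impatience, and let $b^*=\max\cB$. Then $\pi_{b^*}$ is an equilibrium. If $\pi_b$ is any equilibrium barrier strategy, then $b\le b^*$ and $V_b(x;D)\le V_{b^*}(x;D)$ for all $x\ge0$.
\end{thm}

\begin{proof}
The last statement follows from Lemma~\ref{nec} and Proposition~\ref{cand}. If $b^*$ is nondegenerate, then $H_{b^*}(\cdot;D)\le0$ by Proposition~\ref{key} and maximality, and Lemma~\ref{verif} applies.

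Suppose that $b^*$ is degenerate. Then
\[
J_0^\varepsilon(x;\pi)=\E_x\Big[\int_{[0,\varepsilon\wedge T]}D\,\dd L+D(\varepsilon)U_\varepsilon\I{T>\varepsilon}\Big].
\]
With $e_\rho$ in place of $D$, this is the performance of the admissible strategy that follows $\pi$ and pays out everything at time $\varepsilon$. Since $a_\rho\le b^*=0$, Lemma~\ref{LRlem} shows that this performance is at most $V_0(x;e_\rho)=x$. The total amount paid is at most $\overline X_\varepsilon$. Therefore
\[
\sup_\pi J_0^\varepsilon(x;\pi)\le x+\E_x[\overline X_\varepsilon]\sup_{t\le\varepsilon}|D(t)-e^{-\rho t}|=V_0(x;D)+o(\varepsilon).\qedhere
\]
\end{proof}

\section{Dependence of the barrier on the discount function}\label{sec:sens}

If $D\le\tilde D$ both satisfy \eqref{DI}, then every level that is self-enforcing for $D$ is self-enforcing for $\tilde D$. So $b^*$ is nondecreasing in the discount function. For $D=e_q$, it is the classical optimal barrier $a_q$. We now compute it for mixtures of exponentials.

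\subsection{Weighted discounting}

Let $\mu$ be a probability measure on $(0,\infty)$ with finite mean, and let
\begin{equation}\label{mix}
D(t)=\int e^{-qt}\mu(\dd q).
\end{equation}
This is a log-convex discount function, and $\rho$ is the mean of $\mu$. A gamma law gives $D(t)=(1+\alpha t)^{-k}$. Define
\[
G(b)=\int\log\frac{\Wp(b)}{\Wp(1)}\,\mu(\dd q),\quad b>0,\qquad G(0)=G(0+).
\]
The integral is finite for $b>0$. Indeed, by Proposition~\ref{measures}, the integrand is, up to sign, the logarithm of the Laplace transform of a finite nonzero measure. Such a logarithm is nonincreasing and convex in $q\ge0$, hence of at most linear growth.

\begin{thm}\label{weighted}
Let $D$ be given by \eqref{mix}. Then $G$ is strictly convex, $b^*$ is its unique minimizer on $[0,\infty)$, and $\pi_{b^*}$ is the only barrier strategy that is an equilibrium. Its performance function is
\[
V_{b^*}(x;D)=\int\frac{\Wq(x\wedge b^*)}{\Wp(b^*)}\,\mu(\dd q)+(x-b^*)^+,\qquad x\ge0 .
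\]
\end{thm}

The proof is in Appendix~\ref{appC}. If $\mu$ describes the discount rates of the shareholders, the result has a simple meaning. By \eqref{vq}, for $0<x\le b\wedge b'$,
\[
\int\log\frac{V_b(x;e_q)}{V_{b'}(x;e_q)}\,\mu(\dd q)=G(b')-G(b).
\]
Each manager tries to maximize the arithmetic mean of the shareholders' values. For $0<x\le b^*$, the resulting equilibrium maximizes their \emph{geometric} mean over the barriers $b\ge x$, as a Nash bargaining solution would.

\subsection{Cram\'er--Lundberg model with exponential claims}

Let the premium rate be $c$ and let $\bar\nu(y)=\lambda e^{-\alpha y}$. Then $V_0(0;D)=c\int_0^\infty e^{-\lambda t}D(t)\dd t$. By \eqref{h} and Lemmas~\ref{Hlem} and \ref{nec}--\ref{sign}, under \eqref{DI} the strategy $\pi_0$ is an equilibrium if and only if $h_0(0+;D)\le0$, that is,
\[
c\lambda\alpha\int_0^\infty e^{-\lambda t}D(t)\dd t\le\lambda+\rho .
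\]
For $D=e_q$, this is the classical condition $c\lambda\alpha\le(\lambda+q)^2$.

The same model shows that \eqref{DI} cannot be removed from Theorem~\ref{main}. Let $\chi$ be a smooth nonincreasing function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

\begin{prop}
Let $c=\lambda=1$, $\alpha=8$ and $D(t)=\frac12e^{-t}+\frac12\chi(t/\eta)$. If $\eta>0$ is small enough, then no barrier strategy is an equilibrium.
\end{prop}

\begin{proof}
Write $W=W^{(1)}$, so that $W(0)=1$ and $W'(0)=2$. Note that $\rho=1/2$.

Let $b>\eta$. The surplus cannot rise faster than at unit speed, so $m_{x,b}$ is carried by $[b-x,\infty)$ for $x\le b$. By construction, the same is true of $\kappa_{x,b}$. Using log-convexity, we get
\[
w_b(b-\eta;D)=\frac{W'(b-\eta)}{2W'(b)}\le\frac{W'(0)}{2W'(\eta)}<1
\]
for small $\eta$. Hence $b\notin\cB$.

Now let $b\le\eta$ and $b\in\cB$. Since $V_b(0;D)\ge1/(2W'(b))$, formula \eqref{h} gives
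\[
h_b(b+;D)\ge\Big(\frac4{W'(b)}-1\Big)e^{-8b}-\frac12 .
\]
The right-hand side tends to $1/2$ as $b\downarrow0$, so it is positive for all $b\le\eta$ if $\eta$ is small. As $H_b(b+;D)=0$, the function $H_b(\cdot;D)$ is positive just above $b$. By Lemma~\ref{nec}, no level $b$ gives an equilibrium.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{Hlem}}\label{appA}

Constants $C$ may depend on $b$, but not on $f$. We drop the index $b$.

\emph{A bound near the barrier.} Let $b>0$, and write $w^{(q)}(u)=\Wp(u)/\Wp(b)$. Since $|f(t)-f(0)|\le\|f\|\min(t,2)\le3\|f\|(1-e^{-t})$, Proposition~\ref{measures} gives
\[
|w(u;f)-f(0)|\le3\|f\|\big(w^{(0)}(u)-w^{(1)}(u)\big)+\|f\|\,|w^{(0)}(u)-1| .
\]
The functions $w^{(0)}$ and $w^{(1)}$ are Lipschitz on $[b/2,b]$ and equal to $1$ at $b$. Hence
\begin{equation}\label{lip}
|w(u;f)-f(0)|\le C\|f\|(b-u),\qquad b/2\le u\le b .
\end{equation}
Also, $|w(u;f)|\le\|f\|w^{(0)}(u)$, and $w^{(0)}$ is integrable on $(0,b)$.

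\emph{Part (1).} By \eqref{Vw}, the function $x\mapsto V(x;f)-f(0)x$ on $\mathbb R$ has Stieltjes measure
\[
\xi(\dd u)=-f(0)\I{u<0}\dd u+V(0;f)\delta_0(\dd u)+\big(w(u;f)-f(0)\big)\I{0<u<b}\dd u .
\]
For $b<x_1<x_2$, Fubini's theorem gives
\[
H(x_2;f)-H(x_1;f)=\int_{x_1}^{x_2}\Big(\int n(y-u)\xi(\dd u)+f'(0)\Big)\dd y=\int_{x_1}^{x_2}h(y;f)\dd y .
\]
The bounds above give $|h(y;f)|\le\|f\|k(y)$, with
\[
k(y)=C\Big(1+n(y)+\bar\nu(y)+\int_0^{b/2}\big(1+w^{(0)}(u)\big)n(y-u)\dd u+\int_{b/2}^b(b-u)n(y-u)\dd u\Big).
\]
This function is nonincreasing. It is integrable on $(b,b+1)$ because $\int_0^1z\bar\nu(z)\dd z<\infty$, and because $\nu$ is finite when $b=0$. Finally, $|H(b+1;f)|\le C\|f\|$, since at $x=b+1$ the integrand defining $H$ vanishes for $z\le1$. Part (1) follows.

\emph{Part (3).} Fix $q>0$. Write $W=\Wq$, $v=V(\cdot;e_q)$ and $H=H(\cdot;e_q)$, so that $H=(\Gamma-q)v$ on $(b,\infty)$. Let $N=W/W'(b)-v$. By \eqref{vq}, $N$ vanishes on $(-\infty,b]$ and $N'(x)=W'(x)/W'(b)-1$ for $x>b$. Thus $N\in C^1(\mathbb R)$, and $N'$ is locally Lipschitz if $b>0$. It follows that the distribution $(\Gamma-q)N$ is a locally bounded function. It vanishes on $(-\infty,b)$. It equals $-H$ on $(b,\infty)$, because $(\Gamma-q)W=\delta_0$. Convolving with $W$ gives $N=-W*H$, that is,
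\begin{equation}\label{conv}
v(x)=\frac{W(x)}{W'(b)}+\int_0^xW(x-y)H(y)\dd y,\qquad x\ge0 .
\end{equation}
Inserting the representation of $H$ from part (1) and differentiating at $x>b$ gives (3).

\emph{Part (2).} Let $x\downarrow b$ in $H(x)=-(\Gamma-q)N(x)$. We have $N(b)=N'(b)=0$. The integral term in \eqref{gen} tends to $0$ by dominated convergence: its integrand is bounded by a constant times $z^2\wedge1$ if $b>0$, and by a constant if $b=0$. So $H(b+)=0$ if $\sigma=0$, while
\begin{equation}\label{Hq}
H(b+;e_q)=-\frac{\sigma^2}2\,\frac{W^{(q)\prime\prime}(b)}{\Wp(b)}\qquad\text{if }\sigma>0 .
\end{equation}
This is (2) for $f=e_q$. The functional $H(b+;\cdot)$ is bounded on $\cD$ by (1). The functionals $f\mapsto(w(b-y;f)-f(0))/y$, for $0<y\le b/2$, are uniformly bounded by \eqref{lip}. So (2) extends to all of $\cD$ by Lemma~\ref{dense}.

\emph{Part (4).} Let $f=e_q$, $a>x$ and $\theta=\tau\wedge\tau_a^+$. On $\{\tau<\infty\}$ we have $v(X_\tau)=0$, because $X_\tau<0$ in the BV case and $v(0)=0$ otherwise. By \eqref{exit}, \eqref{res} and \eqref{conv},
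\[
\E_x[M^f_\theta]=\frac{W(x)}{W(a)}\big(v(a)-(W*H)(a)\big)+(W*H)(x)=\frac{W(x)}{W'(b)}+(W*H)(x)=v(x).
\]
By the Markov property, $M^f_{t\wedge\theta}$ is then a martingale. For every $f\in\cD$, part (1) gives
\[
\sup_{s\le t}|M_s^f|\le C\|f\|(1+t)(1+\overline X_t).
\]
This integrable bound allows us first to let $a\to\infty$, and then to pass from exponentials to every $f\in\cD$ by Lemma~\ref{dense}. The paths are right-continuous because $V(y;f_t)$ is continuous on $[0,\infty)^2$. \qed

\section{Proof of Proposition~\ref{key}}\label{appB}

We look for $a>b$ such that
\begin{equation}\label{goal}
w_a(x;D)\ge1\qquad\text{for all }x\in(b,a).
\end{equation}
This is enough. Indeed, if $b>0$, then $w_a(b;D)\ge1$ by continuity, and \eqref{super} gives $w_a(x;D)\ge1$ for $0<x\le b$. Hence $a\in\cB$.

\emph{Step 1: a comparison formula.} For $b<x<a$ and $f\in\cD$, we claim that
\begin{equation}\label{comp}
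w_a(x;f)-f(0)=\int H_b(b+;f_t)\,r_{x,b,a}(\dd t)+\int_b^a\!\!\int h_b(y;f_t)\,r_{x,y,a}(\dd t)\,\dd y,
\end{equation}
where the first term on the right is omitted if $\sigma=0$. The masses $r_a^{(0)}(x,y)$ are bounded in $y$. So, by Lemma~\ref{Hlem}(1), both sides are bounded linear functionals of $f$, and it suffices to take $f=e_q$.

Let $F(x)=1-\Wp(x)/\Wp(b)$. Since $(e_q)_t=e^{-qt}e_q$, Lemma~\ref{Hlem}(3), applied at $a$ and at $x$, shows that the right-hand side of \eqref{comp} equals
\[
\frac{\Wp(x)}{\Wp(a)}F(a)-F(x)=\frac{\Wp(x)}{\Wp(a)}-1 .
\]
This proves the claim.

\emph{Step 2: use of decreasing impatience.} By \eqref{shift} and Lemma~\ref{Hlem}(2), and since $b\in\cB$,
\[
H_b(b+;D_t)\ge D(t)H_b(b+;D)\ge0 .
\]
By \eqref{h}, \eqref{shift} and \eqref{DI2}, we also have $h_b(y;D_t)\ge D(t)h_b(y;D)$. Put $R(x,y)=\int D\,\dd r_{x,y,a}$. As the measures $r_{x,y,a}$ are positive, \eqref{comp} gives
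\begin{equation}\label{lower}
w_a(x;D)-1\ge H_b(b+;D)R(x,b)+\int_b^ah_b(y;D)R(x,y)\dd y,
\end{equation}
with the same convention for the first term. Moreover, $e_\rho\le D\le1$ implies
\[
0\le r_a^{(\rho)}(x,y)\le R(x,y)\le r_a^{(0)}(x,y).
\]

\emph{Step 3: the case $H_b(b+;D)=0$.} Since $H_b(\cdot;D)$ is positive somewhere, there is $a>b$ with $h_b(a;D)>0$. By Lemma~\ref{sign}, $h_b(\cdot;D)>0$ on $(b,a]$. So \eqref{lower} gives \eqref{goal}.

\emph{Step 4: the case $H_b(b+;D)>0$.} Here $\sigma>0$ and $b>0$. Let $a\le b+1$, $b<x<a$, $b\le y<a$ and $q\in\{0,\rho\}$. Write
\[
r_a^{(q)}(x,y)=\big(\Wq(a-y)-\Wq(x-y)\big)-\Wq(a-y)\frac{\Wp(a)-\Wp(x)}{\Wp(a)} .
\]
As $\sigma>0$, the function $\Wq$ is Lipschitz on $(-\infty,1]$ and vanishes at $0$. Also, $\Wp$ is Lipschitz and bounded away from zero on $[b,b+1]$. Thus, with $C$ independent of $a,x,y$, the first term is at most $C(a-x)$, and the second is at most $C(a-b)(a-x)$ in absolute value.

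For $y=b$, the first term is $\int_{x-b}^{a-b}\Wp(z)\dd z$, and $\Wp(0+)=2/\sigma^2$. So, for $a$ close enough to $b$,
\[
R(x,b)\ge\frac{a-x}{\sigma^2},\qquad R(x,y)\le2C(a-x).
\]
Since $b\in\cB$, formula \eqref{h} gives $h_b(y;D)\ge-\bar\nu(b)-\rho$. Therefore \eqref{lower} yields
\[
w_a(x;D)-1\ge(a-x)\Big(\frac{H_b(b+;D)}{\sigma^2}-2C\big(\bar\nu(b)+\rho\big)(a-b)\Big).
\]
This is nonnegative when $a-b$ is small, which proves \eqref{goal}. \qed

\section{Proof of Theorem~\ref{weighted}}\label{appC}

Since $\|e_q\|=1+q$ is $\mu$-integrable, \eqref{mix} is a Bochner integral in $\cD$. So bounded linear functionals commute with it. In particular, the formula for $V_{b^*}$ follows from \eqref{vq}.

\emph{Step 1: strict convexity.} It suffices to show that $\log\Wp$ is strictly convex for each $q>0$. If $\nu=0$, then $\Wp$ is a positive combination of two distinct exponentials, and this is clear.

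Let $\nu\ne0$ and write $W=\Wq$. Suppose that $\log W'$ has constant slope $\theta$ on an interval $I=(x_1,x_2)$. By Lemma~\ref{LRlem}, the function $M=W'-\theta W$ is nonincreasing on $(0,x_2)$ and equal to a constant $M_0$ on $I$. The distribution $(\partial_x-\theta)W=W(0)\delta_0+M\mathbf 1_{(0,\infty)}$ is annihilated by $\Gamma-q$ on $(0,\infty)$. For almost every $x\in I$, this reads
\[
W(0)\frac{n(x)}{\bar\nu(x)}+\int_0^{x_1}\big(M(u)-M_0\big)\frac{n(x-u)}{\bar\nu(x)}\dd u=M_0\Big(1+\frac q{\bar\nu(x)}\Big).
\]
The left-hand side is nonnegative, and it is nonincreasing by \eqref{ratio}. The last bracket is positive and strictly increasing. So $M_0=0$ and the left-hand side vanishes. Then $W(0)=0$ and $W'=\theta W$ on $(0,x_2)$. This forces $W=0$ there, a contradiction.

\emph{Step 2: identification of $b^*$.} For $0<x\le b$,
\[
w_b(x;D)=\int\frac{\Wp(x)}{\Wp(b)}\,\mu(\dd q)\ge e^{G(x)-G(b)}
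\]
by Jensen's inequality. So $b\in\cB$ if $G$ is nonincreasing on $(0,b]$.

Conversely, $w_b(\cdot;D)$ is convex on $(0,b]$ and equals $1$ at $b$. The left derivatives at $b$ of $\Wp/\Wp(b)$ and of $\log\Wp$ coincide. So, by monotone convergence of difference quotients, the left derivative of $w_b(\cdot;D)$ at $b$ is $G'_-(b)$. Hence $b\in\cB$ implies $G'_-(b)\le0$. Thus $\cB=[0,b^*]$, and $b^*$ is the unique minimizer of $G$.

\emph{Step 3: uniqueness.} By Theorem~\ref{main2} and Lemma~\ref{nec}, it remains to show that $H_b(\cdot;D)$ takes a positive value when $0\le b<b^*$. For such $b$, let $\theta_q$ be the right derivative of $\log\Wp$ at $b$. When $b$ is nondegenerate, monotone convergence and strict convexity give
\[
\int\theta_q\,\mu(\dd q)=G'_+(b)<0,
\]
where the value $-\infty$ is allowed if $b=0$. There are four cases.

(a) Let $\sigma>0$ and $b>0$. By \eqref{Hq}, $H_b(b+;D)=-\sigma^2G'_+(b)/2>0$.

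(b) Let $\sigma=0$, $c=\infty$ and $b>0$. By Step 2, $w_b(u;D)-1\ge|G'_-(b)|(b-u)$ on $(0,b]$, with $G'_-(b)<0$. Since $\int_0^bzn(z)\dd z=\infty$, formula \eqref{h} gives $h_b(y;D)\to\infty$ as $y\downarrow b$. As $H_b(b+;D)=0$, the claim follows.

(c) Let $X$ have BV paths and let $b$ be nondegenerate. By \eqref{h}, \eqref{lip} and dominated convergence, the limits $h_b(b+;e_q)$ and $h_b(b+;D)$ exist, and the second is the $\mu$-average of the first. They are finite, except that they equal $+\infty$ when $b=0$ and $n(0+)=\infty$. Divide the identity in Lemma~\ref{Hlem}(3) by $x-b$ and let $x\downarrow b$. Since $\Wq(0)=1/c$, we get $h_b(b+;e_q)=-c\,\theta_q$. Hence $h_b(b+;D)=-cG'_+(b)>0$, while $H_b(b+;D)=0$.

(d) Let $b=0$ be degenerate. Then
\[
H_0(x;D)=\gamma+\int_{(0,\infty)}\big(z\I{z\le1}-z\wedge x\big)\nu(\dd z)-\rho x,
\]
which tends to $c$ as $x\downarrow0$. So it suffices to show that $c>0$. Suppose that $c\le0$. Then $\sigma>0$, and for large $\lambda$ the Laplace transform of $\Wp$ is
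\[
\frac{\lambda}{\psi(\lambda)-q}=\frac2{\sigma^2\lambda}\sum_{j\ge0}K(\lambda)^j,\qquad K(\lambda)=\frac2{\sigma^2}\Big(\frac{-c+\int_0^\infty e^{-\lambda y}\bar\nu(y)\dd y}{\lambda}+\frac q{\lambda^2}\Big).
\]
As $K$ is the transform of a nonnegative function, $\Wp$ is nondecreasing for every $q$. Then $G$ is nondecreasing, which contradicts $b^*>0$. \qed

\end{document}
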